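\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EDA}{\tilde{\mathcal{E}}}
\newcommand{\PDA}{\tilde{P}}
\newcommand{\pihat}{\hat{\pi}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Acceptance rates and variance bounding of delayed-acceptance kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A delayed-acceptance kernel screens Metropolis--Hastings proposals with a cheap surrogate for the target, and in doing so it can lose the variance bounding property of its parent kernel. Sherlock and Lee gave sufficient conditions for inheritance, which require nearly all of the parent's moves to be retained up to a constant factor.

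We give conditions that are necessary and sufficient. For the Gaussian random walk Metropolis and the truncated Langevin algorithm, with continuous densities, the property is inherited if and only if the acceptance rate of the delayed-acceptance kernel is bounded away from zero. Nothing further is asked of the surrogate. The target must either lack arbitrarily deep, narrow valleys (log-concavity suffices) or be tame, that is, definable in an o-minimal structure. The same criterion holds for the Langevin algorithm under smoothness or tameness, and for every independence sampler. We show that it is false in full generality, and we determine the tame targets for which it holds with every measurable surrogate.

As a by-product, in any dimension, the random walk and Langevin algorithms on a tame target are variance bounding if and only if the target has an exponential moment and the acceptance rate is bounded away from zero.
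\end{abstract}

\textbf{AMS:} Primary: 60J22; Secondary: 65C40, 47A10, 03C64

\section{Introduction}

When a posterior density $\pi$ is expensive to evaluate, much of the cost of a Metropolis--Hastings (MH) algorithm is spent on proposals that are then rejected. The delayed-acceptance (DA) algorithm \citep{CF} first tests each proposal against a cheap surrogate, $\pihat$, and evaluates $\pi$ only for the survivors. The resulting kernel is still reversible with respect to $\pi$, but it moves less often than its \emph{parent}, the MH kernel from which it is built.

A reversible kernel is \emph{variance bounding} \citep{RR} if, for the stationary chain, $\lim_n n\,\mathrm{Var}[n^{-1}\sum_{i=1}^n f(X_i)]$ is finite for every $f\in L^2(\pi)$. This property underlies the usual assessments of Monte Carlo error. For reversible chains that are irreducible and aperiodic it is also equivalent to geometric ergodicity \citep{MH}, although we shall not need that fact.

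\citet{BGLR} showed that a DA kernel can fail to be geometrically ergodic when its parent is. The main theorem of \citet{SL} shows that variance bounding is inherited if the two transition densities are comparable outside a set of moves of uniformly small probability. They deduce inheritance when the error $\log(\pihat/\pi)$ is bounded and, for local proposals, when the error has bounded increments or $\pihat$ has heavier tails than $\pi$ in a strong sense. \citet{KR} study the related passage from a reversible proposal kernel to its Metropolised version, assuming a bounded weight and few rejections in the tails. These conditions are sufficient but not necessary. For example, with a Gaussian random walk, target and surrogate, the hypothesis of \citet{SL} fails unless the covariance matrices of the target and the surrogate are proportional.

In the other direction, a variance bounding kernel must have an acceptance rate that is bounded away from zero \citep[cf.][Section 5]{RTa}. For random-walk-type chains, geometric ergodicity also requires an exponential moment \citep{JT}. For MH kernels, converses are known in particular regimes. \citet{MT} treat the independence sampler and the one-dimensional random walk Metropolis. \citet{JH} give an acceptance criterion for the random walk Metropolis when the radial derivative of $\log\pi$ tends to $-\infty$, an assumption retained by \citet{BJ}. \citet{AP} show that the acceptance condition suffices under a compactness assumption. Sufficient conditions for the Langevin algorithm are given by \citet{RTb} and \citet{DM}.

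We ask whether a DA kernel inherits variance bounding \emph{as soon as its acceptance rate is bounded away from zero}. Since this condition is necessary, no weaker one is possible. The answer is negative in general, but it is positive for broad classes of targets, with no compactness or super-exponential decay. Section \ref{sec.back} sets out the notation and two motivating examples. Section \ref{sec.tame} proves a criterion for general propose-accept-reject kernels with tame densities. Section \ref{sec.DA} contains the results for DA kernels, the main one being Theorem \ref{thm.main}, and Section \ref{sec.disc} discusses their scope. The proofs are in Appendix \ref{sec.proofs}.

\section{Background, notation and motivation}
\label{sec.back}

The target $\pi$ is a Lebesgue density on $\R^d$, and $\X:=\{x:\pi(x)>0\}$. A surrogate is any measurable function $\pihat:\X\to(0,\infty)$; it need not be normalised. On $\X$ we write
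\[
U:=-\log\pi,\qquad V:=-\log\pihat,\qquad W:=U-V .
\]
We say that \emph{the densities are continuous} if $\X$ is open and $U$ and $V$ are continuous on it. We use $|\cdot|$ for both the Euclidean norm and Lebesgue measure, and $\|\cdot\|$ for the norm of $L^2(\pi)$. The open ball $B(x,R)$ has volume $v_R$.

\subsection{Metropolis--Hastings and delayed-acceptance kernels}

Every kernel in this article has the form
\begin{equation}
\label{eq.P}
P(x,\mathrm{d}y)=p(x,y)\md y+[1-a(x)]\delta_x(\mathrm{d}y),\qquad a(x):=\int p(x,y)\md y .
\end{equation}
Here $p=q\alpha$ for a proposal density $q$ and an acceptance probability $\alpha$, $p$ vanishes outside $\X^2$, and the \emph{flow} $F(x,y):=\pi(x)p(x,y)$ is symmetric. We call $a$ the acceptance rate, and $a_*$ denotes its essential infimum over $\X$. Let
\[
\mathsf r_1(x,y):=\frac{\pihat(y)q(y,x)}{\pihat(x)q(x,y)},\qquad \mathsf r_2(x,y):=e^{W(x)-W(y)} .
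\]
The MH kernel uses $\alpha=1\wedge(\mathsf r_1\mathsf r_2)$, which does not depend on $\pihat$. The DA kernel $\PDA$ uses $\tilde\alpha=(1\wedge \mathsf r_1)(1\wedge \mathsf r_2)$, and all quantities associated with it carry a tilde. We have $\tilde p\le p$, and $\tilde p>0$ wherever $p>0$.

\subsection{Key terminology and implications}

Set $Kf(x):=\int p(x,y)f(y)\md y$. The Dirichlet form of $P$ is
\begin{equation}
\label{eq.E}
\E(f):=\frac12\iint F(x,y)[f(x)-f(y)]^2\md x\md y=\int af^2\md\pi-\langle f,Kf\rangle .
\end{equation}
The kernel is variance bounding if and only if there is a $\gamma>0$ with $\E(f)\ge\gamma\,\mathrm{Var}_\pi(f)$ for all $f\in L^2(\pi)$ \citep[Theorem 14]{RR}. In particular, if $\PDA$ is variance bounding then so is its parent.

Taking $f=\one_A$ shows that, for a variance bounding kernel,
\[
\kappa(A):=\frac1{\pi(A)}\iint_{A\times A^c}F
\]
is bounded away from zero over sets with $0<\pi(A)\le1/2$. Since $\kappa(A)\le\sup_A a$ and $\pi$ has no atoms, \emph{variance bounding implies $a_*>0$}.

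We call $P$ \emph{irreducible} if $\E(f)=0$ only for constant $f$. This holds if $p>0$ on $\X^2$, and also for any DA kernel with a variance bounding parent. A \emph{Weyl sequence} for $P$ is a sequence of functions of mean zero such that
\[
\|f_n\|=1,\qquad f_n\to0\text{ weakly in }L^2(\pi),\qquad \E(f_n)\to0 .
\]
An irreducible kernel that is not variance bounding has a Weyl sequence. Indeed, take centred unit vectors with $\E(f_n)\to0$ and pass to a weakly convergent subsequence. By weak lower semicontinuity the limit has $\E(f)=0$, and it is centred, so it is zero.

For DA kernels, Theorem 1 of \citet{SL} states that $\PDA$ inherits variance bounding from $P$ if
\begin{equation}
\label{eq.SL}
\lim_{\ell\to\infty}\ \operatorname*{ess\,sup}_{x\in\X}\int_{\{y:\ \tilde p(x,y)<e^{-\ell}p(x,y)\}}p(x,y)\md y=0 .
\end{equation}

\subsection{Example algorithms}

We consider the same four algorithms as \citet{SL}.
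\begin{enumerate}
\item The independence sampler (MHIS) has $q(x,y)=q(y)$, with $q>0$ on $\X$.
\item The random walk Metropolis (RWM) has $q(x,y)=g(y-x)$, where we take $g$ to be even, positive and continuous.
\item The Metropolis-adjusted Langevin algorithm (MALA) has $q(x,y)=\mathsf N(y;x-\frac12\lambda^2\nabla U(x),\lambda^2I)$.
\item The truncated MALA replaces $\nabla U$ by $D\nabla U/(D\vee|\nabla U|)$.
\end{enumerate}
The constants $\lambda,D>0$ are arbitrary. For the last two algorithms, $\X=\R^d$ and $U$ is continuously differentiable.

Our first example is an exact answer that cannot be obtained from \eqref{eq.SL}. The centred one-dimensional case is due to \citet{BGLR} and \citet{SL}.

\begin{example}
\label{ex.gauss}
Let $P$ be a Gaussian RWM for $\pi=\mathsf N(\mu,\Sigma)$, and let $\pihat=\mathsf N(\hat\mu,\hat\Sigma)$. Whatever the means, $\PDA$ is variance bounding if and only if $\hat\Sigma-\Sigma$ is positive semi-definite. Condition \eqref{eq.SL} fails whenever $\hat\Sigma$ is not a multiple of $\Sigma$.
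\end{example}

The second shows that $\tilde a_*>0$ is not always sufficient, even for smooth densities.

\begin{example}
\label{ex.valley}
Let $\sigma:\R\to[0,1]$ be smooth and non-decreasing, with $\sigma(0)=0$ and $\sigma(1)=1$. Up to additive constants, let
\[
V(x)=\sqrt{1+x^2}+\sum_{j\ge1}j\,\sigma(x-4j),\qquad W(x)=-\sum_{j\ge1}j\,\sigma(x-4j-1).
\]
The Gaussian RWM for $\pi=e^{-V-W}$ is variance bounding and $\tilde a_*>0$, but $\PDA$ is not variance bounding.
\end{example}

Here $\log\pi$ has a valley of width $2$ and depth $j$ on $[4j,4j+2]$. The parent jumps over it, whereas the DA kernel is stopped at Stage One in one direction and at Stage Two in the other. Theorem \ref{thm.exact} will show that, for continuous densities and proposals such as this one, there is no other way for the acceptance criterion to fail.

\section{Variance bounding: a criterion for tame kernels}
\label{sec.tame}

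In this section $P$ is any kernel of the form \eqref{eq.P}. We need two definitions.

\begin{definition}[\textbf{Tame}]
An \emph{o-minimal structure} is a family of subsets of the spaces $\R^n$, $n\ge1$, that contains the semialgebraic sets, is closed under finite unions, complements, products and projections, and whose subsets of $\R$ are finite unions of points and intervals. Fix one that contains the graph of $\exp$. A set is \emph{tame} if it belongs to this structure, and a function is tame if its graph does.
\end{definition}

Such structures exist \citep{Wil}, and one may include the Gaussian distribution function \citep{Spe}. Any function given by a finite formula in arithmetic operations, real powers, maxima, $\exp$, $\log$ and the Gaussian distribution function is then tame. This covers the posteriors of linear, logistic, probit and Poisson regression with Gaussian, Laplace or Student priors, and finite Gaussian mixtures. A function that oscillates infinitely often is not tame. If $\pi$ and $q$ are tame then so is the MH density $p$, and if $\pihat$ is also tame then so is $\tilde p$.

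\begin{definition}[\textbf{Concentrated}]
\label{def.conc}
A proposal is \emph{concentrated} if for each $\epsilon>0$ there is an $N$ with the following property. For each $x\in\X$ there is a collection $\mathcal N(x)$ of at most $N$ unit lattice cubes such that
\[
\mathcal D(x):=\Big\{y\in\bigcup\mathcal N(x):q(x,y)\le N\Big\}
\quad\text{satisfies}\quad \int_{\mathcal D(x)^c}q(x,y)\md y\le\epsilon .
\]
\end{definition}

Any proposal of the form $g(y-m(x))$ is concentrated, whatever the density $g$ and the map $m$, and so is any finite mixture of such proposals. All four example algorithms are therefore covered. Following \citet{SL}, we call $q$ \emph{uniformly local} if $\sup_{x\in\X}\int_{B(x,R)^c}q(x,y)\md y\to0$ as $R\to\infty$. This holds for the RWM and the truncated MALA, but not for the MALA with an unbounded gradient.

We say that $\pi$ has \emph{an exponential moment} if $\int e^{\theta|x|}\md\pi<\infty$ for some $\theta>0$, and \emph{all exponential moments} if this holds for every $\theta$.

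\begin{theorem}
\label{thm.tame}
Let $P$ be an irreducible kernel with a concentrated proposal, and let $\pi$ and $p$ be tame. If $\pi$ has an exponential moment, then $P$ is variance bounding if and only if $a_*>0$.
\end{theorem}

For the standard algorithms the moment condition is necessary. For uniformly local proposals, part (a) of the next result is the variance bounding form of a result of \citet{JT}; the work lies in the case of the MALA.

\begin{proposition}
\label{prop.mom}
Let $P$ either have a uniformly local proposal or be the MALA kernel for a tame target.
\begin{enumerate}
\item[(a)] If $P$ is variance bounding, then $\pi$ has an exponential moment.
\item[(b)] If $a_*>0$ and $K$ is compact on $L^2(\pi)$, then $\pi$ has all exponential moments.
\end{enumerate}
\end{proposition}

Part (b) shows that Theorem \ref{thm.tame} covers targets for which an argument based on the compactness of $K$ cannot work. Part (a) and Theorem \ref{thm.tame} give the following at once.

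\begin{corollary}
\label{cor.MH}
Let $\pi$ be tame. The RWM with a tame increment density, the truncated MALA and the MALA are each variance bounding if and only if $\pi$ has an exponential moment and $a_*>0$. The same holds, with $\tilde a_*$ in place of $a_*$, for their DA versions with any tame surrogate.
\end{corollary}

Neither the moment condition nor concentration can be dropped from Theorem \ref{thm.tame}.

\begin{example}
\label{ex.sharp}
Let $\X=(1,\infty)$.
(a) Take $\pi(x)=x^{-2}$, $\pihat(x)=x^{-3}$ and $q(x,y)=\frac12\pi(y)+\frac12\mathsf N(y;x,1)$. The MH kernel is variance bounding and $\tilde a_*>0$, but $\PDA$ is not variance bounding.
(b) Take $\pi(x)\propto e^{-x}$ and let $q(x,\cdot)$ be uniform on $(x-1/x,x+1/x)$. The MH kernel has $a_*>0$ but is not variance bounding.
\end{example}

\section{Application to delayed-acceptance kernels}
\label{sec.DA}

From now on $P$ is the parent MH kernel. A surrogate produced by a numerical scheme need not be tame, so we would like to assume as little as possible about it. We would also like to treat targets that are not tame.

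\subsection{Key definitions and properties}

\begin{definition}[\textbf{Regular}]
A proposal is \emph{regular on} $\cS\subseteq\X$ if $\sup_{x\in\cS}\int_{B(x,R)^c}q(x,y)\md y\to0$ as $R\to\infty$ and, for each $R$, there is a $c_R<\infty$ such that $q(x,y)$ and $q(y,x)$ lie in $[c_R^{-1},c_R]$ whenever $x\in\cS$ and $y\in\X\cap B(x,R)$. It is \emph{regular} if it is regular on $\X$.
\end{definition}

The RWM and the truncated MALA have regular proposals. For $x$ and $y$ as in the definition,
\begin{equation}
\label{eq.reg}
c_R^{-1}\le\frac{\tilde p(x,y)}{\exp\{-[V(y)-V(x)]_+-[W(y)-W(x)]_+\}}\le c_R,
\qquad F(x,y)\le c_R[\pi(x)\wedge\pi(y)].
\end{equation}

\begin{definition}[\textbf{Linked; valley-free}]
Two points $x,y\in\X$ are \emph{$\ell$-linked}, written $x\sim_\ell y$, if they are joined by a continuous path in $\X$, of diameter less than $\ell$, on which $U<\max\{U(x),U(y)\}+\ell$. The target is \emph{valley-free} if for each $R$ there is an $\ell$ such that any $x,y\in\X$ with $|x-y|<R$ are $\ell$-linked.
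\end{definition}

For continuous densities the $\ell$-linked pairs form an open, symmetric set. If $\X$ is convex, straight paths show that $\pi$ is valley-free when $U$ is quasi-convex, and also when $U$ is the sum of a convex function, a Lipschitz function and a function with a Lipschitz gradient. A valley-free target may have infinitely many modes.

The next lemma says that a DA kernel with $\tilde a_*>0$ controls all moves between linked points, including those that it almost never accepts. Define
\[
\cL_{\ell,\cS}(f):=\iint_{x,y\in\cS,\ x\sim_\ell y}[\pi(x)\wedge\pi(y)]\,[f(x)-f(y)]^2\md x\md y .
\]

\begin{lemma}
\label{lem.link}
Let the densities be continuous and let $\tilde a_*>0$. Let $\ell>0$, let $\cS\subseteq\X$ be measurable, and let $q$ be regular on $\cS^\ell:=\{z\in\X:\operatorname{dist}(z,\cS)<\ell\}$. For each $\epsilon>0$ there is a $C<\infty$ such that
\[
\cL_{\ell,\cS}(f)\le C\EDA(f)+\epsilon\|f\|^2\qquad\text{for all }f\in L^2(\pi).
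\]
\end{lemma}

The idea is that if $V$ changes greatly along a short path from $x$, then it passes through many well-separated levels. From each level the chain can move to a nearby set of fixed volume. There is no room for all of these sets to stay near their own levels, so one of them lies largely where $\pi$ is far greater than $\pi(x)$. That set gives the chain a way out of $x$.

\subsection{DA kernels that use the parent's proposal}

Let $P^{(\ell)}$ be the parent kernel, modified to reject all moves in the symmetric set
\[
\mathcal B_\ell:=\{(x,y):\ \tilde p(x,y)<e^{-\ell}p(x,y)\ \text{ and }\ x\not\sim_\ell y\}.
\]
Lemma \ref{lem.link} gives a characterisation with no assumption on the shape of either density.

\begin{theorem}
\label{thm.exact}
Let $q$ be regular and let the densities be continuous. Then $\PDA$ is variance bounding if and only if $\tilde a_*>0$ and $P^{(\ell)}$ is variance bounding for some $\ell$.
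\end{theorem}

In this setting Theorem \ref{thm.exact} contains the theorem of \citet{SL}. If the essential supremum in \eqref{eq.SL} is at most $\epsilon$, then $\tilde a_*\ge e^{-\ell}(a_*-\epsilon)$, and rejecting $\mathcal B_\ell$ lowers $\E(f)$ by at most $2\epsilon\|f\|^2$. The gain is that, once $\tilde a_*>0$, linked pairs need not be compared at all. This leads to our main result.

\begin{theorem}
\label{thm.main}
Let $P$ be variance bounding. Then
\[
\PDA\text{ is variance bounding}\iff\tilde a_*>0
\]
in each of the following cases.
\begin{enumerate}
\item[(i)] The proposal is regular, the densities are continuous and $\pi$ is valley-free.
\item[(ii)] The proposal is regular, the densities are continuous and $\pi$ is tame.
\item[(iii)] $P$ is the MALA, the densities are continuous and $\nabla U$ is Lipschitz.
\item[(iv)] $P$ is the RWM with a tame increment density, the truncated MALA or the MALA, and $\pi$ and $\pihat$ are tame.
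\item[(v)] $P$ is an MHIS. In this case both conditions are equivalent to the essential boundedness of $\pihat/q$ and $\pi/\pihat$ on $\X$.
\end{enumerate}
\end{theorem}

Case (v) is an elementary variant of the result of \citet{MT}, included for completeness. In the other cases the theorem reduces a spectral question to bounding a one-step probability, and this can often be done explicitly.

\begin{corollary}
\label{cor.explicit}
Let $\X=\R^d$, let $q$ be regular and let $P$ be variance bounding.
\begin{enumerate}
\item[(a)] Suppose that $\nabla V$ and $\nabla W$ are Lipschitz. Then $\PDA$ fails to be variance bounding if and only if there is a sequence of points along which
\[
|\nabla V|\to\infty,\qquad|\nabla W|\to\infty,\qquad\frac{\nabla V\cdot\nabla W}{|\nabla V||\nabla W|}\to-1 .
\]
\item[(b)] Suppose that $U$ is Lipschitz and $V$ is continuous. Then $\PDA$ is variance bounding if and only if $\sup_{|x-y|\le1}|W(x)-W(y)|<\infty$.
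\end{enumerate}
\end{corollary}

Sufficiency in (b) is Corollary 3 of \citet{SL}; their condition is thus also necessary for such targets. In the next example neither $U$ nor $\nabla U$ is Lipschitz, and the tails may be merely exponential in some directions.

\begin{example}
\label{ex.pois}
Consider a proper posterior for Poisson regression,
\[
U(x)=U_0(x)+\sum_{i=1}^k\big(e^{u_i\cdot x}-n_i\,u_i\cdot x\big),
\]
where $U_0$ comes from a flat or Laplace prior. Let $V$ be obtained by multiplying the $i$th summand by $\omega_i\in[0,1]$, as when Stage One uses a fixed subset of the data. The DA kernel with a Gaussian random walk proposal is variance bounding.
\end{example}

\subsection{Arbitrary surrogates, and proposals based upon $\pihat$}

For tame parents we can say exactly when the surrogate may be left unrestricted. The implication (b)$\Rightarrow$(a) below follows the idea of \citet{AP}.

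\begin{theorem}
\label{thm.arb}
Let $\pi$ be tame, let $q$ be tame and concentrated, and let $P$ be variance bounding. The following are equivalent:
\begin{enumerate}
\item[(a)] $\PDA$ is variance bounding for every measurable surrogate with $\tilde a_*>0$;
\item[(b)] $K$ is compact.
\end{enumerate}
Both hold if $\pi$ has all exponential moments. If $q$ is uniformly local or $P$ is the MALA, then they hold only if $\pi$ has all exponential moments.
\end{theorem}

Applied to the Gaussian RWM for $\pi(x)\propto e^{-|x|}$, this shows that continuity of the surrogate cannot be dropped from cases (i) and (ii) of Theorem \ref{thm.main}.

Finally, a Langevin DA algorithm will usually build its proposal from $\nabla V$ rather than from the expensive $\nabla U$. If $\pihat$ is tame, that proposal is still positive, tame and concentrated. Proposition \ref{prop.mom}(a) and Theorem \ref{thm.tame} therefore give the following.

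\begin{corollary}
Let $\pi$ and $\pihat$ be tame, positive and continuously differentiable on $\R^d$, and let the MALA or the truncated MALA for $\pi$ be variance bounding. The DA kernel whose proposal uses $\nabla V$ in place of $\nabla U$ is variance bounding if and only if its acceptance rate has a positive essential infimum.
\end{corollary}

\section{Discussion}
\label{sec.disc}

In the settings of Theorem \ref{thm.main}, a surrogate can destroy variance bounding only by creating states at which almost every proposal is rejected. It may suppress a large proportion of the parent's moves without doing so. Corollary \ref{cor.explicit}(a) suggests a multivariate form of the advice to use a heavy-tailed surrogate: where the gradients of $\log\pihat$ and $\log(\pi/\pihat)$ are both large, they should not point in opposite directions.

Examples \ref{ex.valley} and \ref{ex.sharp} and Theorem \ref{thm.arb} show that the criterion needs some restriction on each of the target, the proposal and the surrogate. The sufficient condition \eqref{eq.SL} needs none, so it remains useful outside our settings. We have not settled the case of the MALA with a merely continuous surrogate when the target is tame but has neither a Lipschitz $\nabla U$ nor all exponential moments. Our results are also qualitative: they give no useful estimate of the spectral gap or of its dependence on $d$.

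\appendix

\section{Proofs of results}
\label{sec.proofs}

\subsection{Elementary bounds}

Throughout, $C$ is a finite constant that may change from line to line and does not depend on $f$ or $n$. Let
\[
s(x,y):=\sqrt{p(x,y)p(y,x)},\qquad\text{so that}\qquad F(x,y)=s(x,y)\sqrt{\pi(x)\pi(y)} .
\]
The map $f\mapsto f\sqrt\pi$ identifies $K$ with the integral operator on $L^2(\X,\mathrm{d}x)$ whose kernel is $s$.

Suppose that a set $E$ of pairs satisfies $\int\one_E(x,y)p(x,y)\md y\le\epsilon$ for almost all $x$. By Cauchy--Schwarz,
\begin{equation}
\label{eq.small1}
\iint_E F(x,y)\,|f(x)g(y)|\md x\md y\le\sqrt\epsilon\,\|f\|\|g\|,
\end{equation}
and the same bound holds for the transpose of $E$. If $E$ is also symmetric, then
\begin{equation}
\label{eq.small2}
\frac12\iint_EF\,[f(x)-f(y)]^2\le2\iint_EF\,f(x)^2\le2\epsilon\|f\|^2 .
\end{equation}

\begin{lemma}
\label{lem.escape}
Let $P$ be any kernel of the form \eqref{eq.P} and let $\eta,\delta,M,R>0$. Let $Z$ be the set of $x\in\X$ for which $E_x:=\{y\in B(x,R):\pi(y)\ge e^M\pi(x),\ p(x,y)\ge\delta\}$ has volume at least $\eta$. Then
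\[
\eta\int_Zf^2\md\pi\le4\delta^{-1}\E(f)+2v_Re^{-M}\|f\|^2 .
\]
\end{lemma}

\begin{proof}
For $y\in E_x$ we have $\pi(x)f(x)^2\le2\delta^{-1}F(x,y)[f(x)-f(y)]^2+2e^{-M}\pi(y)f(y)^2$. Integrate over $y\in E_x$ and $x\in Z$.
\end{proof}

\subsection{Proofs of results in Section \ref{sec.tame}}

Tame sets are Borel. Any set or function defined from tame ones by a first-order formula, with quantifiers over real numbers, is tame; in particular, derivatives of tame functions are tame. We use three further standard facts \citep[Section 4]{vdDM}.
\begin{enumerate}
\item[(T1)] A tame function on $(t_0,\infty)$ is eventually continuously differentiable and monotone. Hence both it and its derivative have limits in $[-\infty,\infty]$.
\item[(T2)] If $A\subseteq\R\times\R^n$ is tame, there is a tame map $\gamma$ with $(t,\gamma(t))\in A$ for every $t$ in the projection of $A$ to $\R$.
\item[(T3)] If $A\subseteq\R^k\times\R$ is tame, there is an $M$ such that every fibre $\{t:(u,t)\in A\}$ is a union of at most $M$ points and intervals.
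\end{enumerate}

\subsubsection{Three lemmas}

The first lemma is a curve-selection argument, of the type used for gradient inequalities by \citet{Kur}.

\begin{lemma}
\label{lem.uphill}
Let $h:\R^n\to[0,\infty)$ be tame, with $h(w)\le Ce^{-c|w|}$ for some $c>0$, and let $r>0$. There is an $R$ such that, whenever $|w|>R$ and $h(w)>0$, some $w'$ satisfies $|w'-w|\le r$ and $h(w')\ge e^{cr/4}h(w)$.
\end{lemma}

\begin{proof}
The set $A$ of points with $h(w)>0$ for which no such $w'$ exists is tame. Suppose that it is unbounded. Then $\{|w|:w\in A\}$ contains a half-line, and (T2) gives a tame curve $\gamma(t)\in A$ with $|\gamma(t)|=t$. By (T1) and l'H\^opital's rule, each coordinate of $\gamma'(t)$ has the same limit as that coordinate of $\gamma(t)/t$. Thus $|\gamma'|\le2$ eventually.

The function $u(t):=-\log h(\gamma(t))$ is tame and at least $ct-\log C$. By (T1), $u'$ has a limit in $[c,\infty]$, so $u'\ge c/2$ eventually. For large $t$, the point $w'=\gamma(t-r/2)$ therefore contradicts $\gamma(t)\in A$.
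\end{proof}

For the next two lemmas, $\pi$ and $p$ are tame and $q$ is concentrated. In any dimension, let $I_r(w)$ be the closed cube with centre $w$ and side $2r$. For $L>1$ and $r>0$ define the tame, symmetric sets
\[
G_L:=\{(x,y):p(x,y),\,p(y,x)\in[L^{-1},L]\},\qquad H_{L,r}:=\{w\in\R^{2d}:I_r(w)\subseteq G_L\}.
\]
Let $w=(x,y)\in H_{L,r}$ and $w'=(x',y')\in I_r(w)$. We have $F(x',y)/F(x,y)=p(y,x')/p(y,x)$ and $F(x',y')/F(x',y)=p(x',y')/p(x',y)$. Together with $\pi(x')=F(x',y)/p(x',y)$, these give
\begin{equation}
\label{eq.flat}
\frac{F(x',y)}{F(w)}\in[L^{-2},L^2],\qquad
\frac{F(w')}{F(w)},\ \frac{\pi(x')}{\pi(x)}\in[L^{-4},L^4],\qquad
\pi(x')\ge L^{-3}F(w).
\end{equation}
If $\int e^{2c|x|}\md\pi<\infty$, then $\int e^{c|w|}F(w)\md w<\infty$, because $e^{c|w|}\le e^{2c|x|}+e^{2c|y|}$. Restricting this integral to $I_r(w)$ and using \eqref{eq.flat} gives
\begin{equation}
\label{eq.decay}
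F(w)\one_{H_{L,r}}(w)\le Ce^{-c|w|}.
\end{equation}

\begin{lemma}
\label{lem.thin}
For each $\epsilon>0$ there are $L$ and $r$ such that $\iint_{H_{L,r}^c}F\,|f(x)f(y)|\le\epsilon\|f\|^2$ for all $f$.
\end{lemma}

\begin{proof}
We first show that $G_L\setminus H_{L,r}$ has volume at most $C_Lr$ in every unit lattice cube of $\R^{2d}$, an estimate of a standard kind \citep{YC}. Put $G^0=G_L$ and
\[
G^i=\{w:w+te_i\in G^{i-1}\text{ for all }|t|\le r\},\qquad i=1,\dots,2d,
\]
so that $G^{2d}=H_{L,r}$. By (T3), each line parallel to $e_i$ meets $G^{i-1}$ in at most $M$ points and intervals, where $M$ depends on neither $r$ nor the line. The line therefore meets $G^{i-1}\setminus G^i$ in length at most $2Mr$. Fubini's theorem gives the claim with $C_L=4dM$.

Given $\eta>0$, take $N$, $\mathcal N(x)$ and $\mathcal D(x)$ from Definition \ref{def.conc} with tolerance $\eta$. The choice can be made measurable by taking the first suitable collection in a fixed enumeration. Let $E=\{(x,y)\in\X^2:y\in\mathcal D(x),\ x\in\mathcal D(y)\}$. By \eqref{eq.small1}, the complement of $E$ contributes at most $2\sqrt\eta\|f\|^2$.

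Let $L>N$. On $E$ both $p(x,y)$ and $p(y,x)$ are at most $N$. Hence $s^2\le N^2$ on $E$, and $s^2\le N/L$ on $E\setminus G_L$. For any unit lattice cubes $Q,Q'\subset\R^d$ it follows that
\[
\iint_{(Q\times Q')\cap(E\setminus H_{L,r})}s^2\le\tau^2:=N/L+N^2C_Lr .
\]
Let $\phi_{Q,Q'}$ be the restriction of $|f|\sqrt\pi$ to $\{x\in Q\cap\X:Q'\in\mathcal N(x)\}$, and let $\|\cdot\|_2$ be the Lebesgue $L^2$ norm. By Cauchy--Schwarz,
\[
\iint_{E\setminus H_{L,r}}F\,|f(x)f(y)|\le\tau\sum_{Q,Q'}\|\phi_{Q,Q'}\|_2\|\phi_{Q',Q}\|_2\le\tau\sum_{Q,Q'}\|\phi_{Q,Q'}\|_2^2\le\tau N\|f\|^2 .
\]
Now choose $\eta$ small, then $L$ large, then $r$ small.
\end{proof}

The third lemma is a Hardy-type inequality, proved by counting paths in the manner of \citet{DS}. Define
\[
\Gamma_{L,r}(f):=\iint_{H_{L,r}}F(x,y)\int_{I_r(x)}[f(z)-f(x)]^2\md z\md x\md y .
\]

\begin{lemma}
\label{lem.hardy}
Let $\pi$ have an exponential moment. Suppose that $\|f_n\|=1$, that $f_n\to0$ weakly and that $\Gamma_{L,r}(f_n)\to0$ for all $L$ and $r$. Then $\iint F\,|f_n(x)f_n(y)|\to0$.
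\end{lemma}

\begin{proof}
Fix $L$ and $r$ and put $H=H_{L,3r}$. By Lemma \ref{lem.thin} and the symmetry of $H$, it suffices to show that $\iint_HF\,f_n(x)^2\to0$.

\emph{Local estimates.} For $f\in L^2(\pi)$ and $w=(x,y)\in H$, let $m(w)$ be the Lebesgue average of $f$ over $I_r(x)$. Note that $I_r(w)\subseteq H_{L,2r}$, and let $e(w)$ be the contribution of $I_r(w)$ to the outer double integral in $\Gamma_{L,2r}(f)$. Since $I_r(x)\subseteq I_{2r}(x')$ for all $x'\in I_r(x)$, \eqref{eq.flat} gives
\begin{equation}
\label{eq.loc}
F(w)\int_{I_r(x)}[f(z)-m(w)]^2\md z\le Ce(w),\qquad F(w)m(w)^2\le C\|f\|^2 .
\end{equation}
If $w'=(x',y')\in H$ and $|w-w'|\le r$, then $|I_r(x)\cap I_r(x')|\ge r^d$. Comparing both averages with $f$ on this intersection yields
\begin{equation}
\label{eq.step}
|m(w)-m(w')|\le C\sqrt{e(w)/F(w)}+C\sqrt{e(w')/F(w')} .
\end{equation}

\emph{Paths.} Let $\Lambda$ be a maximal $r$-separated subset of $H$. By \eqref{eq.decay}, Lemma \ref{lem.uphill} applies to $F\one_H$. It gives $R<\infty$, $\theta>1$ and, for each $w\in\Lambda$, a path $w=w_0,w_1,\dots,w_{T(w)}$ in $H$ with
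\[
|w_{k+1}-w_k|\le r,\qquad F(w_{k+1})\ge\theta F(w_k),\qquad|w_{T(w)}|\le R .
\]
The path is finite because $F\one_H$ is bounded, and it does not depend on $f$. Since $F(w)\le\theta^{-k}F(w_k)$, summing \eqref{eq.step} along the path and applying Cauchy--Schwarz gives
\[
F(w)m(w)^2\le2F(w)m(w_{T(w)})^2+C\sum_{k=0}^{T(w)}\theta^{-k/2}e(w_k).
\]
A point of $I_r(w_k)$ is within $(k+\sqrt{2d})r$ of $w$. For fixed $k$, any given point therefore lies in $I_r(w_k)$ for at most $C(1+k)^{2d}$ choices of $w\in\Lambda$. Hence
\[
\sum_{w\in\Lambda:\ T(w)\ge k}e(w_k)\le C(1+k)^{2d}\,\Gamma_{L,2r}(f).
\]

\emph{Conclusion.} The cubes $I_r(w)$, $w\in\Lambda$, cover $H$. Using \eqref{eq.flat} and \eqref{eq.loc}, and then the last two displays,
\[
\iint_HF\,f(x)^2\le C\sum_{w\in\Lambda}[e(w)+F(w)m(w)^2]\le C\Gamma_{L,2r}(f)+C\sum_{w\in\Lambda}F(w)m(w_{T(w)})^2 .
\]
Take $f=f_n$. The first term tends to zero by assumption. By \eqref{eq.loc}, each $m(w_{T(w)})$ is a bounded linear functional of $f_n$, so it tends to zero. Moreover, the $w$th summand is at most $C\theta^{-T(w)}\le C\theta^{-(|w|-R)/r}$, which is summable over $\Lambda$. Dominated convergence completes the proof.
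\end{proof}

\subsubsection{Proof of Theorem \ref{thm.tame}}

Necessity was shown in Section \ref{sec.back}. Suppose that $P$ is not variance bounding, and let $f_n$ be a Weyl sequence. For $(x,y)\in H_{L,r}$ and $z\in I_r(x)$, \eqref{eq.flat} gives
\[
F(x,y)[f(z)-f(x)]^2\le2L^2F(z,y)[f(z)-f(y)]^2+2F(x,y)[f(x)-f(y)]^2 .
\]
Integrating, $\Gamma_{L,r}(f)\le4(1+L^2)(2r)^d\E(f)$. Lemma \ref{lem.hardy} now shows that $\langle f_n,Kf_n\rangle\to0$. By \eqref{eq.E}, $a_*\le\E(f_n)+\langle f_n,Kf_n\rangle\to0$, so $a_*=0$. \qed

\subsubsection{Proof of Proposition \ref{prop.mom}}

In both parts $a_*>0$. We claim that for all $\theta,\epsilon>0$ there is an $R$ such that every bounded $\theta$-Lipschitz function $\psi$ satisfies
\begin{equation}
\label{eq.tight}
\iint_{|x-y|\ge R}F(x,y)e^{\psi(x)}\md x\md y\le\epsilon\int e^\psi\md\pi .
\end{equation}
This is immediate for a uniformly local proposal.

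For the MALA, $q-p$ is non-negative and continuous. By Fatou's lemma $a$ is upper semicontinuous, so $a\ge a_*$ everywhere. With $\bar q=\sup q$ we have $F(x,y)\le\bar q\,\pi(y)$. Integrating over $y$ gives $a_*\pi(x)\le\bar q$, so $\pi$ is bounded.

Fix $x$ and put $b=\theta+1$. The function $z\mapsto\pi(z)\exp(-b\sqrt{1+|z-x|^2})$ attains its maximum at some $z_*$, and there $|\nabla U(z_*)|\le b$. Thus, for an $R_0$ independent of $x$, a proposal from $z_*$ leaves $B(z_*,R_0)$ with probability at most $a_*/2$. It follows that $a_*\pi(z_*)/2\le\bar q\int_{B(z_*,R_0)}\pi$, and so
\[
\sup_{|z-x|\le\sqrt d}\pi(z)\le C\pi(z_*)e^{-b|z_*-x|}\le C\int\pi(y)e^{-b|y-x|}\md y .
\]
By (T3), applied to the sets where $\partial_i\pi$ has a given sign, $\pi$ has a bounded number of intervals of monotonicity on each line parallel to an axis. Hence $\int_Q|\nabla\pi|\le C\sup_Q\pi$ for every unit lattice cube $Q$. Summing over the cubes,
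\[
\int e^\psi|\nabla U|\md\pi=\int e^{\psi(x)}|\nabla\pi(x)|\md x\le C\iint e^{\psi(x)}\pi(y)e^{-b|y-x|}\md x\md y\le C\int e^\psi\md\pi,
\]
with $C$ independent of $\psi$. Since $\int|y-x|q(x,y)\md y\le\frac12\lambda^2|\nabla U(x)|+\lambda\sqrt d$, Markov's inequality gives \eqref{eq.tight}.

The rest adapts the classical deduction of exponential tails from a spectral gap \citep{GM}. Suppose that $\int e^{\theta|x|}\md\pi=\infty$, and let $f_n$ be $\exp\{\theta(|x|\wedge n)/2\}$ divided by its norm. Then $f_n\to0$ pointwise, and hence weakly, so $\mathrm{Var}_\pi(f_n)\to1$.

(a) If $\pi$ has no exponential moment, this applies to every $\theta\le1$. Take $R$ from \eqref{eq.tight} for Lipschitz constant $1$. When $f_n(y)<f_n(x)$ we have $f_n(x)-f_n(y)\le f_n(x)\min\{1,\theta|x-y|/2\}$, so
\[
\E(f_n)=\iint_{f_n(y)<f_n(x)}F\,[f_n(x)-f_n(y)]^2\le\epsilon+(\theta R/2)^2 .
\]
Taking $\epsilon$ small and then $\theta$ small shows that $P$ is not variance bounding.

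(b) Take $\epsilon=a_*/2$ in \eqref{eq.tight}. Then
\[
\langle f_n,Kf_n\rangle\ge e^{-\theta R/2}\iint_{|x-y|<R}F\,f_n(x)^2\ge e^{-\theta R/2}a_*/2 .
\]
As $f_n\to0$ weakly, $K$ is not compact. \qed

\subsubsection{Proof of Example \ref{ex.sharp}}

(a) The parent has $F(x,y)\ge\pi(x)\pi(y)/2$, so it is variance bounding. Here $\mathsf r_2=y/x$. For $y\in(x,x+1)$, each of $q(x,y)$, $\mathsf r_1$ and $\mathsf r_2$ is bounded away from zero, so $\tilde a_*>0$. With $\Phi$ the Gaussian distribution function, the DA flow out of $(t,\infty)$ is at most
\[
\int_t^\infty x^{-2}\Big\{\frac{\log t}{2x}+\frac12\Phi(t-x)\Big\}\md x=O(t^{-2}\log t).
\]
Since $\pi((t,\infty))=1/t$, we have $\tilde\kappa((t,\infty))\to0$.

(b) Proposals in $(x,x+1/(2x))$ are accepted with probability at least $e^{-1/2}$, so $a_*>0$. Only points within $1/t$ of $t$ can leave $(t,\infty)$, so $\kappa((t,\infty))\le1/t$. \qed

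\subsection{Proofs of results in Section \ref{sec.DA}}

\subsubsection{Proof of Lemma \ref{lem.link}}

\emph{Step 1: accessible sets.} Choose $R$ such that $\int_{B(z,R)^c}q(z,u)\md u\le\tilde a_*/3$ for all $z\in\cS^\ell$. Then choose $b>0$ with $c_Rv_Re^{-b}\le\tilde a_*/3$, and put
\[
D(z):=\{u\in\X\cap B(z,R):V(u)\le V(z)+b,\ W(u)\le W(z)+b\}.
\]
By \eqref{eq.reg}, $\tilde a(z)\le2\tilde a_*/3+c_R|D(z)|$. Therefore $|D(z)|\ge2\eta:=\tilde a_*/(3c_R)$ for almost all $z\in\cS^\ell$. Call such points good; they are dense in the open set $\cS^\ell$.

\emph{Step 2: a way out.} Fix an integer $J$ with $J\eta>v_{\ell+R}$. Given $M>0$, set
\[
m=M+\ell,\qquad h=M+m+b,\qquad T=3hJ,\qquad\delta=c_{\ell+R}^{-1}\,e^{-2(m+T+b)} .
\]
Let $Z$ be the set in Lemma \ref{lem.escape} for the kernel $\PDA$, with parameters $\eta,\delta,M$ and radius $\ell+R$. We claim:
\begin{quote}
If $x\in\cS$, $x\sim_\ell y$, $U(y)\le U(x)+M$ and $|V(y)-V(x)|>T$, then $x\in Z$.
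\end{quote}
The linking path lies in $B(x,\ell)$, and $U<U(x)+m$ on it. By the intermediate value theorem it contains points $z_1,\dots,z_J$ with $|V(z_j)-V(x)|=3h(j-1)$. By continuity we may replace them with nearby good points such that
\[
z_j\in B(x,\ell),\quad U(z_j)<U(x)+m,\quad|V(z_j)-V(x)|<T,\quad|V(z_i)-V(z_j)|>2h\quad(i\ne j).
\]
If $u\in D(z_j)$ and $U(u)>U(x)-M$, then
\[
V(z_j)+b\ge V(u)=U(u)-W(u)>U(z_j)-m-M-W(z_j)-b=V(z_j)-h .
\]
The $J$ sets $D(z_j)\cap\{U>U(x)-M\}$ are therefore disjoint. They lie in $B(x,\ell+R)$, so one of them has volume less than $\eta$. For that $j$, the set $D(z_j)\cap\{U\le U(x)-M\}$ has volume at least $\eta$. Each of its points $u$ satisfies
\[
\pi(u)\ge e^M\pi(x),\qquad V(u)-V(x)\le T+b,\qquad W(u)-W(x)\le m+T+b .
\]
By \eqref{eq.reg}, $\tilde p(x,u)\ge\delta$. This proves the claim.

\emph{Step 3: the bound.} Consider first the linked pairs in $\cS\times\cS$ with $|V(y)-V(x)|\le T$. For these,
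\[
[V(y)-V(x)]_++[W(y)-W(x)]_+\le[U(y)-U(x)]_++T,
\]
so $\pi(x)\wedge\pi(y)\le c_\ell e^T\tilde F(x,y)$. They contribute at most $2c_\ell e^T\EDA(f)$ to $\cL_{\ell,\cS}(f)$.

The remaining linked pairs form a symmetric set $E$. By the claim, each $(x,y)\in E$ has either $x\in Z$ or $\pi(y)<e^{-M}\pi(x)$. Their contribution is at most
\[
4\iint_E[\pi(x)\wedge\pi(y)]f(x)^2\le4v_\ell\Big(\int_Zf^2\md\pi+e^{-M}\|f\|^2\Big).
\]
By Lemma \ref{lem.escape} this is at most $C\EDA(f)+4v_\ell(1+2v_{\ell+R}/\eta)e^{-M}\|f\|^2$. Since $R$ and $\eta$ do not depend on $M$, the result follows on taking $M$ large. \qed

\subsubsection{Proof of Theorem \ref{thm.exact}}

Let $\E^{(\ell)}$ be the Dirichlet form of $P^{(\ell)}$. Since $\tilde F\le F$ everywhere and $\tilde F\le e^{-\ell}F$ on $\mathcal B_\ell$, we have $\EDA(f)\le\E^{(\ell)}(f)+2e^{-\ell}\|f\|^2$. If $\PDA$ is variance bounding then so is $P^{(\ell)}$ for large $\ell$, and also $\tilde a_*>0$.

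Conversely, a pair outside $\mathcal B_\ell$ either has $F\le e^\ell\tilde F$ or is $\ell$-linked. By \eqref{eq.reg} and Lemma \ref{lem.link}, for every $\epsilon>0$,
\[
\E^{(\ell)}(f)\le e^\ell\EDA(f)+c_\ell\cL_{\ell,\X}(f)\le C\EDA(f)+\epsilon\|f\|^2 .
\]
Apply this to centred $f$, with $\epsilon$ smaller than the constant $\gamma$ for $P^{(\ell)}$. \qed

\subsubsection{Proof of Theorem \ref{thm.main}}

The condition $\tilde a_*>0$ is always necessary, so in cases (i)--(iv) we assume it and prove that $\PDA$ is variance bounding.

(i) For any $R$ there is an $\ell$ such that $\mathcal B_\ell\subseteq\{|x-y|\ge R\}$. By uniform locality and \eqref{eq.small2}, for any $\epsilon>0$ we may choose $\ell$ so that $\E(f)\le\E^{(\ell)}(f)+2\epsilon\|f\|^2$. Hence some $P^{(\ell)}$ is variance bounding, and Theorem \ref{thm.exact} applies.

(ii) Suppose that $\PDA$ has a Weyl sequence $f_n$. By Lemma \ref{lem.link}, $\cL_{\ell,\X}(f_n)\to0$ for every $\ell$. By Proposition \ref{prop.mom}(a), $\pi$ has an exponential moment.

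Let $F_0$ be the flow of a Gaussian RWM for $\pi$. That kernel is tame with a concentrated proposal, and we define $H_{L,r}$ and $\Gamma_{L,r}$ from it. If $(x,y)\in H_{L,r}$ and $z\in I_r(x)$, then by \eqref{eq.flat} the segment from $x$ to $z$ is an $\ell$-link for any $\ell>\max\{r\sqrt d,4\log L\}$. Also $\pi(x)\le L^4[\pi(x)\wedge\pi(z)]$. Integrating out $y$ gives $\Gamma_{L,r}(f_n)\le L^4\cL_{\ell,\X}(f_n)\to0$. By Lemma \ref{lem.hardy}, $\iint F_0\,|f_n(x)f_n(y)|\to0$.

For each $R$, \eqref{eq.reg} gives $\tilde F\le F\le CF_0$ on $\{|x-y|<R\}$. By \eqref{eq.small1}, the contribution of $\{|x-y|\ge R\}$ to $\langle f_n,\tilde Kf_n\rangle$ tends to zero as $R\to\infty$, uniformly in $n$. Thus $\langle f_n,\tilde Kf_n\rangle\to0$, and \eqref{eq.E} gives $\tilde a_*=0$, a contradiction.

(iii) Let $\cS_k=\{|\nabla U|\le k\}$, and let $\beta_k$ be the operator norm of $\one_{\cS_k^c}K$. We first show that $\beta_k\to0$. Let
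\[
E=\big\{(x,y):|y-x+\tfrac12\lambda^2\nabla U(x)|<R,\ \ |x-y+\tfrac12\lambda^2\nabla U(y)|<R\big\}.
\]
By \eqref{eq.small1}, the part of the operator arising from $E^c$ has small norm when $R$ is large, uniformly in $k$. Fix $R$, let $k':=k-4R/\lambda^2>0$, and note that $s(x,y)\le\bar q\,e^{-|U(y)-U(x)|/2}$, where $\bar q=\sup q$.

Let $x\notin\cS_k$ and suppose that the section $E_x=\{y:(x,y)\in E\}$ contains a point $y_0$. Adding the two vectors in the definition of $E$ gives $|\nabla U(y_0)|\ge k'$. Also $E_x\subseteq B(y_0,2R)$, and on this ball $U$ differs from its tangent plane at $y_0$ by a bounded amount. Integrating first in the direction of $\nabla U(y_0)$ gives $\int_{E_x}s(x,y)\md y\le C/k'$. For every $y$ we also have $\int\one_E(x,y)s(x,y)\md x\le\bar qv_R$. By the Schur test, the part arising from $E$ has norm at most $(C\bar qv_R/k')^{1/2}$. Hence $\beta_k\to0$.

Now suppose that $\PDA$ has a Weyl sequence $f_n$. Since
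\[
\|\tilde af_n-\tilde Kf_n\|^2=\|(I-\PDA)f_n\|^2\le2\EDA(f_n)\to0
\]
and $|\tilde Kf_n|\le K|f_n|$, we have $\limsup_n\|\one_{\cS_k^c}f_n\|\le\beta_k/\tilde a_*$.

Let $E'$ be the symmetric set of pairs with $|x-y|<R$ and at least one point in $\cS_k$. Because $\nabla U$ is Lipschitz, $\pi$ is valley-free, $q$ is regular on every $\cS_j$, and any neighbourhood of $\cS_k$ of fixed radius lies in some $\cS_j$. Lemma \ref{lem.link} therefore shows that the contribution of $E'$ to $\E(f_n)$ tends to zero. Applying the first inequality in \eqref{eq.small2} to the complement of $E'$ gives
\[
\limsup_n\E(f_n)\le2(\beta_k/\tilde a_*)^2+2\sup_{x\in\cS_k}\int_{B(x,R)^c}q(x,y)\md y .
\]
Letting $R\to\infty$ and then $k\to\infty$ yields $\E(f_n)\to0$. This is impossible, since $P$ is variance bounding.

(iv) Apply Corollary \ref{cor.MH}, first to $P$ and then to $\PDA$.

(v) Let $u=\pihat/q$ and $w=\pi/\pihat$, so that $\tilde\alpha(x,y)=[1\wedge u(y)/u(x)][1\wedge w(y)/w(x)]$. By dominated convergence, $\tilde a(x)\to0$ as $u(x)\vee w(x)\to\infty$. Thus $\tilde a_*>0$ forces $u\le\bar u$ and $w\le\bar w$ almost everywhere, for some finite $\bar u$ and $\bar w$. These bounds in turn give $\tilde F(x,y)\ge\pi(x)\pi(y)/(\bar u\bar w)$, so $\PDA$ is variance bounding. \qed

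\subsubsection{Proof of Corollary \ref{cor.explicit}}

In both parts $\pi$ is valley-free, so by Theorem \ref{thm.main}(i) we need only decide whether $\tilde a_*>0$.

(a) By \eqref{eq.reg} and Taylor's theorem, for $|z|<R$ the density $\tilde p(x,x+z)$ is within a factor depending only on $R$ of $\exp\{-[z\cdot\nabla V(x)]_+-[z\cdot\nabla W(x)]_+\}$.

Suppose that a sequence $x_n$ as in the statement exists. Moving each $x_n$ by at most $1$ does not affect the three limits, so we may assume that $\tilde a(x_n)\ge\tilde a_*$. Along a subsequence, the directions of the two gradients converge to $u$ and $-u$. Then $\tilde p(x_n,x_n+z)\to0$ whenever $z\cdot u\ne0$. Bounded convergence and uniform locality give $\tilde a(x_n)\to0$, so $\tilde a_*=0$.

If there is no such sequence, there is a $k$ such that, at every $x$, either one gradient has norm at most $k$ or the cosine of their angle is at least $-1+1/k$. The set $\{z\in B(0,1):z\cdot\nabla V(x)\le k,\ z\cdot\nabla W(x)\le k\}$ then contains a half-ball or a wedge whose opening is bounded below. Hence $\tilde a_*>0$.

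(b) If the supremum is finite, \eqref{eq.reg} gives $\tilde a_*>0$. Conversely, let $\tilde a_*>0$ and let $D$ be the Lipschitz constant of $U$. In the proof of Lemma \ref{lem.link} take $\cS=\X$, $\ell>1+D$ and $M>D(\ell+R)$. Then $Z$ is empty. The claim in Step 2 therefore gives $|V(y)-V(x)|\le T$, and so $|W(y)-W(x)|\le T+D$, whenever $|x-y|\le1$. \qed

\subsubsection{Proof of Example \ref{ex.pois}}

Both densities are tame, and $\pi$ is log-concave, so it has an exponential moment. Given $x$, consider the cone
\[
\{z:u_i\cdot z<0\text{ for every }i\text{ with }u_i\cdot x>0\}.
\]
It is open and contains $-x$, and only finitely many such cones occur. If $z$ lies in the cone and $|z|<1$, then each term $e^{u_i\cdot x}$ either decreases or rises by at most $e^{|u_i|}$ on moving to $x+z$. All other terms are Lipschitz. Since $\omega_i\ge0$ and $1-\omega_i\ge0$, both $V$ and $W$ rise by at most a constant. By \eqref{eq.reg}, $\tilde a_*>0$, and Corollary \ref{cor.MH} applies. \qed

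\subsubsection{Proof of Theorem \ref{thm.arb}}

Let (c) be the statement that every $H_{L,r}$ is bounded. We show that (c) is equivalent to each of (a) and (b).

Suppose that (c) holds. The part of $K$ arising from $H_{L,r}$ is Hilbert--Schmidt, since $s\le L$ there. By Lemma \ref{lem.thin} the remaining, self-adjoint, part can be made small in norm. Thus $K$ is compact. Since $\tilde s\le s$, the same argument shows that $\tilde K$ is compact for every surrogate. A Weyl sequence for $\PDA$ would then have $\langle f_n,\tilde Kf_n\rangle\to0$, which forces $\tilde a_*=0$. Hence both (a) and (b) hold.

Now suppose that (c) fails, and take $(x_j,y_j)\in H_{L,r}$ tending to infinity. Then $|x_j|\to\infty$. Otherwise some $x$ would lie in infinitely many cubes $I_r(x_j)$ with $|y_j|\to\infty$, and $p(x,\cdot)\ge1/L$ would hold on a set of infinite volume. By symmetry, $|y_j|\to\infty$. The indicators of $I_r(x_j)$ and $I_r(y_j)$ thus tend weakly to zero in $L^2(\mathrm{d}x)$, while $s\ge1/L$ on the product of the two cubes. Hence (b) fails.

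To see that (a) fails, take $N$ from Definition \ref{def.conc} with $\epsilon=a_*/4$, and choose $\rho\in(0,r]$ with $2N^2(2\rho)^d\le a_*/4$. Let $A_j=I_\rho(x_j)\cup I_\rho(y_j)$ for $j\ge1$. Passing to a subsequence, we may assume that these sets are more than $\sqrt d$ apart and that $\pi(A_j)$ is decreasing. Let $A_0$ be the rest of $\X$, and define
\[
\pihat=e^{-j^2}\pi\quad\text{on }A_j,\qquad j\ge0 .
\]
Within each $A_j$ we have $\mathsf r_2=1$, and so $\tilde p=p$. For $j\ge1$ this gives $\tilde a\ge(2\rho)^d/L$ on $A_j$. Each unit cube meets at most one $A_j$ with $j\ge1$, so any proposal lands in $\bigcup_{j\ge1}A_j$ with probability at most $a_*/4+2N^2(2\rho)^d\le a_*/2$. Thus $\tilde a\ge a_*/2$ almost everywhere on $A_0$, and $\tilde a_*>0$.

A move from $A_j$ to $A_i$ with $i<j$ has $\mathsf r_2=e^{i^2-j^2}\le e^{-j}$. The DA flow from $A_j$ to $\bigcup_{i<j}A_i$ is therefore at most $e^{-j}\pi(A_j)$. By the symmetry of $\tilde F$, the flow from $A_j$ to $A_i$ with $i>j$ is at most $e^{-i}\pi(A_i)\le e^{-i}\pi(A_j)$. Hence $\tilde\kappa(A_j)\le\sum_{i\ge j}e^{-i}\to0$, and (a) fails.

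Finally, let $\pi$ have all exponential moments. Then \eqref{eq.decay} holds with $c$ so large that $e^{cr/4}>L^4$. If $H_{L,r}$ were unbounded, Lemma \ref{lem.uphill} would contradict \eqref{eq.flat}, so (c) holds. The last assertion of the theorem is Proposition \ref{prop.mom}(b). \qed

\subsection{Proofs of results in Section \ref{sec.back}}

\subsubsection{Proof of Example \ref{ex.gauss}}

On the half-ball $\{|z|<1,\ z\cdot\nabla U(x)\le0\}$ the increment $U(x+z)-U(x)$ is bounded above uniformly in $x$. Thus $a_*>0$, and $P$ is variance bounding by Corollary \ref{cor.MH}. Put $A=\hat\Sigma^{-1}$ and $B=\Sigma^{-1}-\hat\Sigma^{-1}$. Then $\nabla V(x)=Ax+O(1)$ and $\nabla W(x)=Bx+O(1)$, and $B$ is positive semi-definite if and only if $\hat\Sigma-\Sigma$ is.

Suppose that there is a sequence $x_n$ as in Corollary \ref{cor.explicit}(a). Along a subsequence, the directions of $Ax_n$ and $Bx_n$ converge to $u$ and $-u$. Then $x_n^\top Bx_n=(Ax_n)^\top A^{-1}(Bx_n)$ is eventually negative, so $B$ is not positive semi-definite. Conversely, if $B$ is not positive semi-definite, then $A^{-1/2}BA^{-1/2}$ has a negative eigenvalue. Hence $Bv=-cAv$ for some $v\ne0$ and $c>0$, and $x_n=nv$ is such a sequence.

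If $\hat\Sigma$ is not a multiple of $\Sigma$, choose $v$ with $Av$ and $\Sigma^{-1}v$ linearly independent. The open cone $\{z:z\cdot\Sigma^{-1}v<0<z\cdot Av\}$ then contains a closed ball. Uniformly over $z$ in this ball and $x\in B(nv,1)$, we have $\alpha(x,x+z)\to1$ and $\tilde\alpha(x,x+z)\to0$ as $n\to\infty$. Therefore \eqref{eq.SL} fails. \qed

\subsubsection{Proof of Example \ref{ex.valley}}

Ignoring additive constants, $U(x)\ge\sqrt{1+x^2}$, with equality outside the valleys $(4j,4j+2)$, $j\ge1$.

\emph{The parent is variance bounding.} For $|x|>8$, consider the points $y$ of the same sign as $x$ with $|x|-8<|y|<|x|-4$. Those outside the valleys form a set of length at least $2$, and they satisfy $U(y)\le|y|+1\le U(x)-3$. Lemma \ref{lem.escape}, with $\eta=2$, $M=3$ and $R=8$, gives
\[
\int_{|x|>8}f^2\md\pi\le C\E(f)+16e^{-3}\|f\|^2 .
\]
On $[-8,8]^2$ the flow is bounded away from zero. For a Weyl sequence, the variance on $[-8,8]$ would therefore tend to zero, as would the mean, by weak convergence. This would give $1\le16e^{-3}$, which is false.

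\emph{The DA acceptance rate is bounded below.} Consider $y\in[x-1,x]$ if $x\le4$; $y\in[4j-1,4j]$ if $x\in[4j,4j+1]$; and $y\in[4j+3,4j+4]$ if $x\in[4j+1,4j+4]$. In every case $|y-x|\le3$, $V(y)\le V(x)+3$ and $W(y)\le W(x)$. By \eqref{eq.reg}, $\tilde a_*>0$.

\emph{The DA kernel is not variance bounding.} For $y<4j+1\le x$ we have $V(x)+W(y)\ge x+j$, and hence
\[
\tilde F(x,y)\le Cq(x,y)e^{-V(x)-W(y)}\le Cq(x,y)e^{-x-j}.
\]
The flow out of $A_j=[4j+1,\infty)$ is thus at most $Ce^{-5j}$, whereas $\pi(A_j)\ge C^{-1}e^{-4j}$. Therefore $\tilde\kappa(A_j)\to0$. \qed

\end{document}
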